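\documentclass[10pt,twoside]{amsart}
\usepackage[margin=1.1in]{geometry}
\usepackage{amssymb,amsthm,amsmath}

\theoremstyle{plain}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}
\theoremstyle{definition}
\newtheorem{example}[theorem]{Example}
\newtheorem{remark}[theorem]{Remark}

\newcommand{\C}{\mathbb C}
\newcommand{\Z}{\mathbb Z}
\newcommand{\cO}{\mathcal O}
\newcommand{\tW}{\widetilde W}
\newcommand{\eu}{\mathrm{eu}}
\newcommand{\rk}{\operatorname{rk}}
\newcommand{\ch}{\operatorname{ch}}
\newcommand{\gr}{\operatorname{gr}}
\newcommand{\diag}{\operatorname{diag}}
\newcommand{\Irr}{\operatorname{Irr}}
\newcommand{\KZ}{\operatorname{KZ}}

\title{Simple modules of rational Cherednik algebras of rank two}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

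\begin{abstract}
Let $W$ be a complex reflection group of rank two. We compute the
characters of all simple modules in category $\cO$ of the rational
Cherednik algebra of $W$, for all values of the parameters. The answer
is read off from a reduced word in a Weyl group of type $ADE$. It
gives the classification of finite dimensional simple modules, the
multiplicities in Verma modules, and the decomposition matrices of
the Hecke algebra of $W$. The proof identifies two consecutive degrees
of the Cherednik algebra with the quantization of a linear Poisson
orbifold. We also compute the simple characters of the restricted
Cherednik algebra, and show that the aspherical locus of a reflection
group need not be a union of hyperplanes.
\end{abstract}
\maketitle

\section{Introduction}

The rational Cherednik algebra $H_{t,c}$ of a complex reflection group
$W\subset GL(V)$ is a PBW deformation of $S(V\oplus V^*)\rtimes W$,
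introduced by Etingof and Ginzburg \cite{E-G}. Each irreducible
representation $E$ of $W$ gives a Verma module $\Delta(E)$ with a
simple quotient $L(E)$. A basic problem of the theory, going back to
\cite{B-E-G} and \cite{G-G-O-R}, is to compute the character of $L(E)$
and to decide when it is finite dimensional. For $t=0$ the problem was
posed by Gordon \cite{Go}. In this paper we solve it for all groups of
rank two and all parameters $(t,c)$.

For $t\neq0$, the characters are known for the groups $G(\ell,1,n)$
through Kazhdan--Lusztig theory (\cite{R-S-V-V}, \cite{Lo}, \cite{We})
and for dihedral groups \cite{Chm}. For Coxeter groups, the finite
dimensional simple modules are counted in \cite{L-S}. These methods do
not reach the exceptional groups which are not real. Nineteen of these
twenty-eight groups, namely $G_4,\dots,G_{22}$, have rank two, and they
carry up to seven parameters. The results about them that we know of
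treat particular groups, modules or parameters. Balagovi\'c and
Policastro \cite{B-P} settled the one-parameter group $G_{12}$. Griffeth
and Juteau \cite{G-J} found the support of $L(E)$ for trivial $E$.
Decomposition matrices of Hecke algebras were computed for certain
cyclotomic parameters by Chlouveraki and Miyachi \cite{C-M}, and for
$G_4,G_8,G_{16}$ by Chavli \cite{Cha}. For $t=0$, a number of the groups
were treated by computer (\cite{Th}, \cite{B-T}).

Our starting point is an idea of Halbout, Oudom and Tang \cite{H-O-T}.
They deform a crossed product along a \emph{linear} Poisson structure
which has components on group elements with fixed space of codimension
two. They prove that the result has the PBW property, by reducing to
finite subgroups of $GL(2,\C)$. We find such a deformation inside the
Cherednik algebra. Let $\Gamma\subset SL(V)$ be the preimage of the
image of $W$ in $PGL(V)$, and let $\sigma\in\Gamma$ be the matrix $-1$.
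We prove that the operators of $H_{t,c}$ which act on two consecutive
degrees of a module form the algebra generated by $\Gamma$ and
$u_1,u_2,\theta$, with $\theta$ central and
\[
u_1u_2-u_2u_1=\pm\theta\sigma+b,\qquad b\in Z(\C\Gamma).
\]
This is a quantization of the orbifold $\C^3/\Gamma$ with linear term
in the sector of $\sigma$. The third coordinate $\theta$ is the Euler
element. Fixing its value gives an algebra of Crawley-Boevey and Holland
\cite{CB-H}, whose simple modules are simple roots of a root system.

The second part of the paper follows these simple roots as the degree
grows. For $t\neq0$, the set $\Irr W$ is divided into lists
$p_1,\dots,p_m$. Each list is the inversion sequence of a reduced word
$(i_1,\dots,i_m)$ in a finite Weyl group of type $ADE$. Let $k^+$ be the
position of the next occurrence of the letter $i_k$. Our main result,
Theorem \ref{thm:main}, says that $L(p_k)$ is finite dimensional exactly
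when $k^+$ exists, and that
\[
\ch L(p_k)=\ch\Delta(p_k)-\sum_{k<l<k^+,\ i_l\sim i_k}\ch\Delta(p_l)
+\ch\Delta(p_{k^+}).
\]
Here $\sim$ is adjacency in the Dynkin diagram, and the last term is
dropped if $k^+$ does not exist. All multiplicities in Verma modules,
and all decomposition numbers of the Hecke algebra, turn out to be
coefficients of roots. In particular they are at most $6$.

In the third part we give a two-term recursion for the characters. It
holds for every $t$, and so solves Gordon's problem in rank two. We then
study the aspherical parameters, those for which some nonzero module has
no $W$-invariants. For $G(\ell,1,n)$ they form a finite union of
hyperplanes \cite{D-G}, and Etingof \cite{E1} conjectured the same for
wreath products in general. We show that this fails for the reflection
group $G(8,2,2)$. Groups of rank at least three are not treated here.

Several ingredients have antecedents. Etingof and Rains \cite{E-R}
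related Hecke algebras of rank two to central extensions of preprojective
algebras of Dynkin type. The degree zero part of a Cherednik algebra is
studied in \cite{F-H} and \cite{B-F-H}. The lattice of Subsection
\ref{sec:lattice} is the Grothendieck group of equivariant sheaves on
$\mathbb P^1$, as in \cite{Ki}. Alternating sums of the above shape are
familiar from modules over preprojective algebras attached to reduced
words \cite{G-L-S}.

Section 2 fixes the notation and recalls the theorem of Crawley-Boevey
and Holland. Section 3 contains the PBW theorem, and Section 4 the
character formula with its consequences. The recursion and the examples
are in Section 5.

\section{Preliminaries and notations}

Throughout, $V$ is a complex vector space with basis $x_1,x_2$, and
$y_1,y_2$ is the dual basis of $V^*$. We fix a finite reflection group
$W\subset GL(V)$, a number $t\in\C$, and a conjugation invariant function
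$s\mapsto c_s$ on the reflections of $W$. We put $D=\wedge^2V$. Tensor
products of representations are written as products, and
$\langle E,F\rangle$ is the dimension of the space of homomorphisms.

\subsection{Rational Cherednik algebras and graded modules}

The algebra $H=H_{t,c}$ is the quotient of $T(V\oplus V^*)\rtimes W$ by
\begin{equation}\label{eq:rel}
[x,x']=[y,y']=0,\qquad [y,x]=t\,y(x)-\sum_s c_s\,y\big(x-s(x)\big)\,s,
\end{equation}
for $x,x'\in V$ and $y,y'\in V^*$. For the filtration by word length,
$\gr H=S(V\oplus V^*)\rtimes W$ \cite[Theorem 1.3]{E-G}. There is also a
grading $H=\bigoplus_dH^d$, with $V$, $W$, $V^*$ in degrees $1$, $0$, $-1$.
Put
\[
z=\sum_sc_ss,\qquad z'=\sum_sc_s\det(s)s,\qquad \eu=x_1y_1+x_2y_2-z.
\]
From (\ref{eq:rel}) we get
\begin{equation}\label{eq:euler}
[\eu,h]=td\,h\quad(h\in H^d),\qquad y_1x_1+y_2x_2=\eu+2t+z'.
\end{equation}

Let $\mu\subset W$ be the subgroup of scalar matrices, of order $N$. We
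enlarge $W$ to $\tW=\C^\times W$ and put $\Gamma=\tW\cap SL(V)$. This
group has order $2|W|/N$ and contains $\sigma=-\mathrm{id}$. Let $I_j$ be
the set of irreducible representations $p$ of $\tW$ on which a scalar
$\zeta$ acts by $\zeta^j$; we call $j=j(p)$ the degree of $p$. Since
$\tW=\C^\times\Gamma$, restriction identifies $I_j$ with the set of
irreducible representations of $\Gamma$ on which $\sigma=(-1)^j$. Each
$p$ is irreducible under $W$, so $z$ acts on it by a scalar $z_p$. Every
irreducible representation of $W$ extends to $\tW$, and its extensions
are indexed by their degrees, which fill one class modulo $N$.

By a \emph{graded module} we mean a graded $H$-module
$M=\bigoplus_{j\in\Z}M_j$ with finite dimensional components, such that
$\zeta\in\mu$ acts on $M_j$ by $\zeta^j$. Then $M_j$ is a representation
of $\tW$ of degree $j$, and we write $\ch M$ for the formal sum of the
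$M_j$. We say that $M$ has \emph{weight} $a\in\C$ if $\eu$ acts on every
$M_j$ by $a+tj$.

The Verma module $\Delta(p)=S(V)\otimes p$ is generated by $p$, placed
in degree $j(p)$ and killed by $V^*$. It has a unique simple graded
quotient $L(p)$. Both have weight $a(p)=-z_p-tj(p)$, and
$\ch\Delta(p)=p/(1-V+D)$. We put
\[
P(a)=\{p:\ a(p)=a\}.
\]

Suppose that $t\ne0$. Then all submodules of $\Delta(p)$ are graded. After
forgetting the gradings, the $L(p)$ are the simple objects of category
$\cO$. They include all finite dimensional simple $H$-modules, and
$\Delta(p)$ has finite length \cite{G-G-O-R}. Restriction to $W$ is
injective on $P(a)$, and $\Irr W$ is the disjoint union of the sets
$P(a)$ for $a\in\C/tN\Z$. It is therefore enough to work with one weight
at a time.

\subsection{The McKay lattice}\label{sec:lattice}

Let $K$ be the quotient of the representation ring $\bigoplus_j\Z I_j$ of
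$\tW$ by the ideal generated by $1-V+D$. We write $[E]$ for the class of
$E$ in $K$, and put
\[
\Pi_j=\{[p]:p\in I_j\}\cup\{-[q]:q\in I_{j+1}\}.
\]
This set is indexed by $\Irr\Gamma$.

\begin{lemma}\label{lem:lattice}
Each $\Pi_j$ is a basis of $K$. There is a symmetric form $(\ ,\ )$ on $K$
whose matrix in every $\Pi_j$ is the Cartan matrix of the McKay graph of
$\Gamma$. The vectors $[p]$, $p\in I_j$, are pairwise orthogonal, and the
product of the reflections in them maps $\Pi_{j-1}$ onto $\Pi_j$.
\end{lemma}

\begin{proof}
The lowest and highest terms of $1-V+D$ are invertible. Division with
remainder shows that $\Z I_j\oplus\Z I_{j+1}\to K$ is bijective. For
$E\in\Z I_j$ and $F\in\Z I_{j+1}$, define
\[
Q_j([E]-[F])=\langle E,E\rangle+\langle F,F\rangle-\langle VE,F\rangle .
\]
This is the Tits form of the McKay graph. We have
$[E]-[F]=[VE-F]-[DE]$ and $V^*D=V$. Hence $Q_{j+1}$ takes on this vector
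the value
\[
\langle VE-F,VE-F\rangle+\langle E,E\rangle-\langle VE-F,VE\rangle
=Q_j([E]-[F]).
\]
So we can put $(\alpha,\alpha)=2Q_j(\alpha)$. The orthogonality is clear.
The product of the reflections sends $-[p]$ to $[p]$ for $p\in I_j$, and
sends $[E]$ to $[E]-[VE]=-[DE]$ for $E\in I_{j-1}$.
\end{proof}

By the McKay correspondence, $K$ is the root lattice of an extended Dynkin
diagram, and each $\Pi_j$ is a system of simple roots. A \emph{root} will
always mean a real root, that is, a vector with $(\alpha,\alpha)=2$. The
radical of the form is generated by
\[
\delta=\sum_{p\in I_j}\dim(p)[p]-\sum_{q\in I_{j+1}}\dim(q)[q].
\]

We use the following linear forms on $K$, where $s$ is a reflection:
\[
\rk[p]=\dim p,\qquad \deg[p]=j(p)\dim p,\qquad
\chi_s[p]=\operatorname{tr}(s|p).
\]
They vanish on the multiples of $1-V+D$; for $\chi_s$ the reason is that
$\det(1-s)=0$. We put
\[
\lambda_a=a\rk+t\deg+\sum_sc_s\chi_s .
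\]
Thus $p\in P(a)$ if and only if $\lambda_a[p]=0$.

\begin{lemma}\label{lem:roots}
\begin{enumerate}
\item A root $\alpha$ is positive for $\Pi_j$ if and only if
$\deg\alpha<(j+\frac12)\rk\alpha$.
\item The map $p\mapsto[p]$ is a bijection from $\bigcup_jI_j$ to the set
of roots of positive rank.
\item We have $\lambda_a(\delta)=-t|\Gamma|/2$.
\item The forms $\rk$, $\deg$ and $\chi_s$, with one $s$ from each
conjugacy class, are linearly independent.
\end{enumerate}
\end{lemma}

\begin{proof}
The form $(j+\frac12)\rk-\deg$ is positive on $\Pi_j$, which gives (1). By
(1), a root of positive rank is negative for $\Pi_{j-1}$ and positive for
$\Pi_j$ for some $j$. By Lemma \ref{lem:lattice} it equals $[p]$ for some
$p\in I_j$. Moreover $[p]$ determines $j(p)=\deg[p]/\rk[p]$, and hence $p$.
This gives (2).

The representation $\sum_{p\in I_j}\dim(p)\,p$ of $W$ is induced from a
character of $\mu$. It has dimension $|\Gamma|/2$, and its trace vanishes
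outside $\mu$. So $\rk\delta=\chi_s(\delta)=0$ and
$\deg\delta=-|\Gamma|/2$, which gives (3). This also shows that $\deg$
cannot occur in a linear relation. The remaining forms evaluate the
characters of $W$ at distinct conjugacy classes, which gives (4).
\end{proof}

\subsection{Quantizations of the orbifold $V/\Gamma$}

Let $u_1,u_2$ be a second copy of the basis $x_1,x_2$. For
$b\in Z(\C\Gamma)$, put
\[
\mathcal S^b=\C\langle u_1,u_2\rangle\rtimes\Gamma\,\big/\,
\langle u_1u_2-u_2u_1-b\rangle .
\]
Identify the Grothendieck group of $\Gamma$ with the root lattice of its
McKay graph, the irreducible representations being the simple roots. Let
$\lambda$ be the linear form given by the trace of $b$. If
$\lambda(\delta)\ne0$, the lattice $\ker\lambda$ is positive definite, and
its roots form a finite root system with components of type $ADE$. We will
use the following result of \cite[\S7]{CB-H}; see also
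\cite[Theorem 1.2]{CB}.

\begin{theorem}[Crawley-Boevey--Holland]\label{thm:cbh}
Assume that $\lambda(\delta)\neq0$. Let $\Sigma$ be the basis of the root
system in $\ker\lambda$ which consists of positive roots. Then the class
of every finite dimensional simple $\mathcal S^b$-module belongs to
$\Sigma$.
\end{theorem}

\section{PBW property for two consecutive degrees}

In this section $t$ is arbitrary and $j$ is a fixed integer.

\subsection{A linear Poisson orbifold inside the Cherednik algebra}

Let $e_k\in\C\mu$ be the idempotent of the character $\zeta\mapsto\zeta^k$.
We have $he_k=e_{k+d}h$ for $h\in H^d$. Hence
\[
B_j=\begin{pmatrix}H^0e_{j-1}&H^{-1}e_j\\ H^1e_{j-1}&H^0e_j\end{pmatrix}
\]
is an algebra. It acts on $M_{j-1}\oplus M_j$ for every graded module $M$.

Write $\gamma\in\Gamma$ as $\zeta^{-1}w$, with $\zeta\in\C^\times$ and
$w\in W$. The matrix $\diag(\zeta^{1-j}we_{j-1},\zeta^{-j}we_j)$ depends
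only on $\gamma$, and acts on $M_{j-1}\oplus M_j$ as $\gamma\in\tW$ does.
The matrices of $\gamma$ and $\sigma\gamma$ span the same space as
$\diag(we_{j-1},0)$ and $\diag(0,we_j)$. By counting dimensions we obtain
an identification
\[
\C\Gamma=\C We_{j-1}\times\C We_j\subset B_j .
\]
Define a central element of $\C\Gamma$ by
\[
b_j=\diag\big(-(t(j+1)+z')e_{j-1},\ (tj+z)e_j\big).
\]

Let $\Gamma$ act on $\C u_1\oplus\C u_2\oplus\C\theta$, fixing $\theta$.
Let $A_j$ be the quotient of $\C\langle u_1,u_2,\theta\rangle\rtimes\Gamma$
by
\begin{equation}\label{eq:A}
[\theta,u_1]=[\theta,u_2]=0,\qquad [u_1,u_2]=(-1)^j\theta\sigma+b_j .
\end{equation}
These are relations of the kind studied in \cite{H-O-T}. The linear term
is supported on $\sigma$, whose fixed space $\C\theta$ has codimension two.

\begin{theorem}\label{thm:pbw}
The monomials $u_1^ku_2^l\theta^m\gamma$ form a basis of $A_j$. There is
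an isomorphism $A_j\cong B_j$ which is the identity on $\C\Gamma$ and sends
$\theta$ to $\diag\big((\eu-t(j-1))e_{j-1},(\eu-tj)e_j\big)$.
\end{theorem}

\begin{proof}
Let $v\mapsto v^\flat$ be the $SL(V)$-equivariant map $V\to V^*$ with
$x_1^\flat=-y_2$ and $x_2^\flat=y_1$. For $v\in V$, put
\[
u(v)=\begin{pmatrix}0&v^\flat e_j\\ ve_{j-1}&0\end{pmatrix}.
\]
Conjugation by $\gamma=\zeta^{-1}w$ replaces $v$ by
$\zeta^{-1}w(v)=\gamma(v)$, and $v^\flat$ by
$\zeta w(v^\flat)=\gamma(v)^\flat$. So $u$ is $\Gamma$-equivariant. The
proposed image of $\theta$ is central by (\ref{eq:euler}). Also by
(\ref{eq:euler}),
\[
\begin{split}
[u(x_1),u(x_2)]&=\diag\big(-(y_1x_1+y_2x_2)e_{j-1},\ (x_1y_1+x_2y_2)e_j\big)\\
&=\diag\big(-(\eu+2t+z')e_{j-1},\ (\eu+z)e_j\big).
\end{split}
\]
Since $(-1)^j\sigma=\diag(-e_{j-1},e_j)$, this is the image of
$(-1)^j\theta\sigma+b_j$. Hence $u_i\mapsto u(x_i)$ defines a homomorphism
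$A_j\to B_j$.

Filter $B_j$ by word length. The entries of $\gr B_j$ are the spaces
$S(V\oplus V^*)^{d}\otimes\C We_k$ with $d\in\{0,\pm1\}$. A commutative
monomial of such a degree can be written with factors taken alternately
from $V$ and $V^*$. As $\C\Gamma$ contains the two diagonal idempotents, it
follows that the $n$-th filtered piece of $B_j$ is spanned by the products
of at most $n$ elements $u(x_i)$ with an element of $\Gamma$. By
(\ref{eq:A}), it is then spanned by the images of the monomials
$u_1^ku_2^l\theta^m\gamma$ with $k+l+2m\leq n$.

The number of these monomials with $k+l+2m=n$ is $(r+1)^2|\Gamma|$ for
$n=2r$, and $(r+1)(r+2)|\Gamma|$ for $n=2r+1$. In both cases this is
$\dim\gr_nB_j$. So the images of the monomials form a basis of $B_j$. The
monomials span $A_j$, and both assertions follow.
\end{proof}

\subsection{Layers of a graded module}

For a graded module $M$, put
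\[
\kappa_j(M)=[M_j]-[DM_{j-1}]\in K .
\]
The representation $D$ is trivial on $\Gamma$. So the coordinates of
$\kappa_j(M)$ in the basis $\Pi_j$ are the multiplicities of the
irreducible representations of $\Gamma$ in $M_{j-1}\oplus M_j$. In
particular $\kappa_j(M)$ determines $M_{j-1}$ and $M_j$.

\begin{lemma}\label{lem:jump}
Let $M$ be a graded module of weight $a$ which is bounded below. Write
$\ch M=\sum_pn_p\ch\Delta(p)$. Then $n_p=0$ for $p\notin P(a)$, and
\[
\kappa_j(M)-\kappa_{j-1}(M)=\sum_{p\in I_j}n_p[p].
\]
\end{lemma}

\begin{proof}
The lowest component $E$ of $M$ is killed by $V^*$. So $\eu=-z$ on $E$, and
the constituents of $E$ lie in $P(a)$. The kernel and the cokernel of
$\Delta(E)\to M$ have weight $a$ and start in higher degrees. Repeating
this proves the first assertion, one degree at a time. In $K$ we have
\[
\kappa_j(M)-\kappa_{j-1}(M)=[M_j-VM_{j-1}+DM_{j-2}],
\]
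and the expression in brackets is the degree $j$ part of $(1-V+D)\ch M$.
\end{proof}

Now assume that $t\neq0$ and fix $a$. By Lemma \ref{lem:roots}(3), the
roots killed by $\lambda_a$ form a finite root system $R=R_a$. Let
$\Sigma_j$ be the basis of $R$ which consists of $\Pi_j$-positive roots.

\begin{proposition}\label{prop:simple}
Let $t\ne0$ and $p\in P(a)$. Then $\kappa_j(L(p))\in\Sigma_j\cup\{0\}$ for
every $j$.
\end{proposition}

\begin{proof}
Put $L=L(p)$. A nonzero $B_j$-submodule of $L_{j-1}\oplus L_j$ contains a
nonzero vector $v$ of some degree $l$, and $H^{k-l}v=L_k$ for all $k$. So
$L_{j-1}\oplus L_j$ is zero or simple over $B_j\cong A_j$. The element
$\theta$ acts by $a$, so it is zero or simple over $\mathcal S^b$, where
$b=(-1)^ja\sigma+b_j$. The trace of $b$ on $q\in I_j$ is $\lambda_a[q]$. Its
trace on $q\in I_{j-1}$ is $-\lambda_a[Dq]$, because $z'$ acts on $q$ as $z$
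acts on $Dq$. Thus the trace of $b$ is the form $\lambda_a$, written in the
basis $\Pi_j$. We conclude by Theorem \ref{thm:cbh}.
\end{proof}

\section{Characters and decomposition numbers}

In this section $t\neq0$, and we keep the notation $R$, $\Sigma_j$ for a
fixed weight $a$.

\subsection{The reduced word of a weight}

By Lemma \ref{lem:roots}(2), $P(a)$ is in bijection with the set of roots
of positive rank in $R$. List it as $p_1,\dots,p_m$, in any order for which
the degrees do not decrease. Put
\[
\beta_k=[p_k],\qquad w_k=s_{\beta_k}\cdots s_{\beta_1},\qquad
m(j)=\#\{k:j(p_k)\leq j\},
\]
where $s_\beta$ is the reflection in $\beta$. Let $R^+$ consist of the
$\beta_k$ together with the roots in $R$ of rank zero and positive degree.
By Lemma \ref{lem:roots}(1), this is the positive system with basis
$-\Sigma_j$ for $j\ll0$. We denote its simple roots by $\alpha_i$, its
simple reflections by $s_i$ and its fundamental weights by $\varpi_i$. We
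write $i\sim i'$ if $(\alpha_i,\alpha_{i'})=-1$.

\begin{lemma}\label{lem:word}
\begin{enumerate}
\item The basis $\Sigma_j$ consists of the roots
$\gamma^i_j=-w_{m(j)}\alpha_i$.
\item There are unique letters $i_1,\dots,i_m$ with
$\beta_k=s_{i_1}\cdots s_{i_{k-1}}\alpha_{i_k}$, and
$w_k=s_{i_1}\cdots s_{i_k}$.
\item If $j(p_k)=j$, then $\gamma_{j-1}^{i_k}=-\beta_k$ and
$\gamma_j^{i_k}=\beta_k$. The letters which occur in one degree are
distinct and pairwise nonadjacent.
\item We have $\gamma_j^i-\gamma_{j-1}^i=
\sum_{j(p_k)=j}(\alpha_i,\alpha_{i_k})\beta_k$.
\end{enumerate}
\end{lemma}

\begin{proof}
By Lemma \ref{lem:lattice}, the only roots of $R$ which change sign from
$\Pi_{j-1}$ to $\Pi_j$ are the $\pm\beta_k$ with $j(p_k)=j$. These roots
$-\beta_k$ are pairwise orthogonal. They lie in $\Pi_{j-1}$, hence in
$\Sigma_{j-1}$. Therefore the product of their reflections maps
$\Sigma_{j-1}$ onto $\Sigma_j$, and (1) follows by induction.

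For $j(p_k)=j$, define $i_k$ by $-\beta_k=\gamma_{j-1}^{i_k}$. By
orthogonality $\beta_k=w_{k-1}\alpha_{i_k}$, so $w_k=w_{k-1}s_{i_k}$. This
gives (2) and (3). Finally
$(\gamma^i_{j-1},\beta_k)=-(\alpha_i,\alpha_{i_k})$, which gives (4).
\end{proof}

The $\beta_k$ are positive, so the word $(i_1,\dots,i_m)$ is reduced. Let
$k^+$ be the least $l>k$ with $i_l=i_k$. If there is none, we put
$k^+=\infty$ and $\Delta(p_\infty)=0$.

\subsection{The character formula}

\begin{theorem}\label{thm:main}
Let $W$ be a complex reflection group of rank two, let $t\neq0$, and let
$c$ be arbitrary. The following hold for $1\le k\le m$.
\begin{enumerate}
\item The character of $L(p_k)$ is
\[
\ch L(p_k)=\ch\Delta(p_k)-\sum_{k<l<k^+,\ i_l\sim i_k}\ch\Delta(p_l)
+\ch\Delta(p_{k^+}).
\]
\item The module $L(p_k)$ is finite dimensional if and only if
$k^+<\infty$.
\item The composition factors of $\Delta(p_k)$ are among the $L(p_l)$ with
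$l\geq k$, and for such $l$
\[
[\Delta(p_k):L(p_l)]=-(\beta_k,\ s_{i_1}\cdots s_{i_l}\varpi_{i_l}).
\]
\end{enumerate}
\end{theorem}

\begin{proof}
Put $L=L(p_k)$, $i=i_k$, $j_0=j(p_k)$ and $j_1=j(p_{k^+})$, with
$j_1=\infty$ if $k^+=\infty$. We claim that
\begin{equation}\label{eq:thread}
\kappa_j(L)=\begin{cases}\gamma_j^i&\text{if } j_0\leq j<j_1,\\
0&\text{otherwise.}\end{cases}
\end{equation}
This is clear for $j<j_0$. For $j=j_0$ both sides are $\beta_k$.

Let $j_0<j<j_1$, and assume the claim for $j-1$. Let $J\subset\Sigma_j$ be
the set of the $\beta_l$ with $j(p_l)=j$. By Lemmas \ref{lem:jump} and
\ref{lem:word}(4),
\[
\kappa_j(L)\equiv\gamma_{j-1}^i\equiv\gamma_j^i\pmod{\Z J}.
\]
The letter $i$ does not occur in degree $j$, so $\gamma_j^i\notin J$. The
set $\Sigma_j$ is linearly independent, and
$\kappa_j(L)\in\Sigma_j\cup\{0\}$ by Proposition \ref{prop:simple}. This
forces $\kappa_j(L)=\gamma_j^i$.

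If $j_1<\infty$, we arrive at $\kappa_{j_1-1}(L)=-[p_{k^+}]$, which says
that $L_{j_1-1}=0$. As $L$ is generated over $S(V)$ by $L_{j_0}$, it
vanishes in all higher degrees. This proves (\ref{eq:thread}), and (2)
follows.

We now read the coefficients of $\ch L$ from the jumps of $\kappa_j(L)$,
using Lemma \ref{lem:jump}. The jump is $\beta_k$ in degree $j_0$ and
$\beta_{k^+}$ in degree $j_1$. In between it is given by Lemma
\ref{lem:word}(4). No letter adjacent to $i$ occurs in degree $j_0$ or
$j_1$, and we obtain (1).

The composition factors of $\Delta(p_k)$ have weight $a$, and all but the
top one start in degrees above $j_0$. Let $l\geq k$ and $j=j(p_l)$. Since
$\kappa_j$ is additive,
\[
\beta_k=\kappa_j(\Delta(p_k))=
\sum_{l'}[\Delta(p_k):L(p_{l'})]\,\kappa_j(L(p_{l'})).
\]
By (\ref{eq:thread}), the nonzero vectors $\kappa_j(L(p_{l'}))$ are
distinct elements of $\Sigma_j$. So $[\Delta(p_k):L(p_l)]$ is the
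coefficient of $\gamma_j^{i_l}$ in $\beta_k$, namely
$-(\beta_k,w_{m(j)}\varpi_{i_l})$. The letters $i_{l+1},\dots,i_{m(j)}$
differ from $i_l$, so $w_{m(j)}\varpi_{i_l}=w_l\varpi_{i_l}$. This gives
(3).
\end{proof}

\begin{corollary}\label{cor:count}
Let $n$ be the number of simple roots in those irreducible components of
$R$ on which $\rk$ is not identically zero. Exactly $m-n$ of the modules
$L(p_k)$ are finite dimensional. Every multiplicity
$[\Delta(p_k):L(p_l)]$ is at most $6$.
\end{corollary}

\begin{proof}
The number of infinite dimensional $L(p_k)$ is the number of distinct
letters in the word. Only letters from the stated components can occur.
The form $\rk$ is nonnegative on $R^+$, so the highest root of such a
component has positive rank and is one of the $\beta_k$. It involves all
simple roots of the component. By Lemma \ref{lem:word}(2), all their
letters occur. The bound holds because a multiplicity is a coefficient of
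a root of $R$ in a basis of simple roots.
\end{proof}

\subsection{Hecke algebras}

Let $t=1$. The Knizhnik--Zamolodchikov functor $\KZ$ is an exact functor
from $\cO$ to finite dimensional modules over the Hecke algebra of $W$,
whose parameters are exponentials of linear functions of $c$. It
identifies this module category with the quotient of $\cO$ by the modules
which are torsion over $S(V)$, and $\dim\KZ(M)$ is the generic rank of $M$
over $S(V)$. See \cite[\S5]{G-G-O-R}, and \cite{E2} for the hypothesis made
there on the dimension of the Hecke algebra. The modules $\KZ(\Delta(p))$
are specializations of the simple modules of the generic Hecke algebra.
Their composition multiplicities are the decomposition numbers.

Let $\Sigma_\infty$ be the common value of $\Sigma_j$ for $j\gg0$. Its
positive roots are the $\beta_k$ and the roots in $R$ of rank zero and
negative degree.

\begin{corollary}\label{cor:hecke}
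The simple modules $S_\gamma$ of the Hecke algebra are indexed by the
classes $a\in\C/N\Z$ and the roots $\gamma\in\Sigma_\infty$ of positive
rank. We have $\dim S_\gamma=\rk\gamma$, and
$[\KZ(\Delta(p_k)):S_\gamma]$ is the coefficient of $\gamma$ in $\beta_k$.
\end{corollary}

\begin{proof}
For $j\gg0$, the generic rank of $L=L(p_l)$ is
$\dim L_j-\dim L_{j-1}=\rk\kappa_j(L)$. By (\ref{eq:thread}) and the proof
of Corollary \ref{cor:count}, each $\gamma\in\Sigma_\infty$ of positive rank
equals $\kappa_j(L)$ for exactly one such $L$. We put $S_\gamma=\KZ(L)$. The
other $L(p_l)$ have generic rank zero. It remains to apply $\kappa_j$ to a
composition series of $\Delta(p_k)$.
\end{proof}

\section{Explicit formulas and examples}

\subsection{A recursion for all values of $t$}

When $t=0$ the system $R$ is infinite, and Theorem \ref{thm:cbh} does not
apply. We therefore compute the passage from $A_{j-1}$ to $A_j$ directly.
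It is a version of the reflection functors of \cite{CB-H}. The identity
(\ref{eq:homotopy}) below is the rank two case of the homotopy formula for
the Koszul complex of Dunkl operators (\cite{D-O}; see also \cite{Ci}).

\begin{theorem}\label{thm:recursion}
Let $t$ and $c$ be arbitrary, $p\in P(a)$ and $L=L(p)$. Let $j>j(p)$. If
$L_{j-1}=0$, then $L_j=0$. Otherwise, for every $q\in I_j$,
\[
\langle L_j,q\rangle=\begin{cases}
\langle VL_{j-1},q\rangle-\langle DL_{j-2},q\rangle&\text{if }q\notin P(a),\\
\langle DL_{j-2},q\rangle&\text{if }q\in P(a).\end{cases}
\]
\end{theorem}

\begin{proof}
Consider the $\tW$-equivariant maps
\[
DL_{j-2}\ \underset{f'}{\overset{f}{\rightleftarrows}}\ VL_{j-1}\
\underset{g'}{\overset{g}{\rightleftarrows}}\ L_j
\]
given by
\begin{align*}
f(x\wedge x'\otimes v)&=x\otimes x'v-x'\otimes xv,& g(x\otimes v)&=xv,\\
f'(x\otimes v)&=\sum_ix\wedge x_i\otimes y_iv,& g'(v)&=\sum_ix_i\otimes y_iv .
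\end{align*}
We have $gf=0$. By (\ref{eq:rel}),
\[
\begin{split}
(g'g+ff')(x\otimes v)&=x\otimes(\eu+z)v+\sum_ix_i\otimes[y_i,x]v\\
&=(a+tj)\,x\otimes v+\sum_sc_s\,s(x)\otimes sv .
\end{split}
\]
So on the $q$-isotypic component,
\begin{equation}\label{eq:homotopy}
g'g+ff'=a-a(q).
\end{equation}

The map $g$ is onto, because $L$ is generated over $S(V)$ by its lowest
component. This gives the first assertion. The map $g'$ is injective,
because a vector in its kernel generates a submodule in degrees at least
$j$. Now assume that $L_{j-1}\ne0$, and write $H=S(V^*)\,\C W\,S(V)$. A
vector of $L_{j-2}$ killed by $V$ generates a submodule in degrees at most
$j-2$, so $f$ is injective. The same decomposition, applied to
$L=H\cdot L_{j-1}$, gives $L_{j-2}=y_1L_{j-1}+y_2L_{j-1}$. So $f'$ is onto.

We pass to $q$-isotypic components. If $a(q)\neq a$, then
(\ref{eq:homotopy}) gives $\ker g=\operatorname{im}f$, which is the first
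case. If $a(q)=a$, then $g'g=-ff'$. The image of $g'g$ is isomorphic to the
component of $L_j$, and the image of $ff'$ to that of $DL_{j-2}$. This is
the second case.
\end{proof}

For $t=0$, the $L(p)$ are the simple modules of the restricted rational
Cherednik algebra \cite{Go}. They are finite dimensional, so the recursion
stops. It computes their graded $W$-characters from the character table
of $W$, for every $c$.

In the basis $\Pi_j$ we have
$\kappa_{j-1}(L)=[VL_{j-1}-DL_{j-2}]-[DL_{j-1}]$. The reflection in $[q]$
replaces the coefficient $n_q$ of $[q]$ by $\langle VL_{j-1},q\rangle-n_q$.
Hence Theorem \ref{thm:recursion} can be written as
\begin{equation}\label{eq:reflect}
\kappa_j(L)=\Big(\prod_{q\in I_j\cap P(a)}s_{[q]}\Big)\kappa_{j-1}(L)
\qquad(j>j(p),\ L_{j-1}\neq0).
\end{equation}
For $t\neq0$ this is a second proof of (\ref{eq:thread}).

\subsection{Two icosahedral groups}

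To find $R$ in practice, expand $[p]=\kappa_{j(q)}(\Delta(p))$ in the basis
$\Pi_{j(q)}$. For $d=j(q)-j(p)>0$ this gives
\begin{equation}\label{eq:product}
([p],[q])=\big\langle (S^dV-D\,S^{d-2}V)\,p,\ q\big\rangle .
\end{equation}

\begin{example}
Let $\Gamma$ be the binary icosahedral group, and let $W=G_{22}$ be
generated by $\Gamma$ and the scalar $\sqrt{-1}$. Its reflections are the
$\sqrt{-1}\gamma$, where $\gamma$ is one of the $30$ elements of order four
in $\Gamma$. Take $t=1$, $c=1/2$ and $a=-15$. We denote a member of $I_j$ by
its dimension, with subscript $j$. From the character table, $P(a)$ is
\[
1_0;\quad 3_{10},3'_{10};\quad 5_{12};\quad 2_{15},2'_{15},6_{15},4_{15};
\quad 5_{18};\quad 3_{20},3'_{20};\quad 1_{30}.
\]
By (\ref{eq:product}), $R$ has type $D_4\times A_1$. The central simple root
of $D_4$ is $\alpha_0=[1_0]$. The roots $\alpha_1,\alpha_2$ are the classes of
$2_{15}$ and $2'_{15}$, and $\alpha_3=[1_{30}]-[1_0]$, $\alpha_4=[4_{15}]$. Up
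to the order within one degree, the word is
\[
0;\quad 1,2;\quad 0;\quad 1,2,3,4;\quad 0;\quad 1,2;\quad 0 .
\]
For instance, $L(1_0)$ has character
$(1_0-3_{10}-3'_{10}+5_{12})/(1-V+D)$. The six remaining representations of
$W$ have $z_p=0$. Those of a given weight lie in a single degree, so their
Verma modules are simple. Therefore $H_{1,1/2}$ has exactly $12-5=7$ finite
dimensional simple modules. Their dimensions are $60,15,15,45,15,15,60$.
\end{example}

\begin{example}
The group $G_{19}$ has seven classes of reflections, and $K$ has type
$\widehat E_8$. By Lemma \ref{lem:roots}(4), every linear form with value
$-|\Gamma|/2$ on $\delta$ equals $\lambda_a$ for $t=1$ and some $(a,c)$. We can
thus arrange that $R$ has type $E_8$. The highest root for $\Sigma_\infty$ is
then some $\beta_k$. All eight letters occur, so by (\ref{eq:thread}) its
coefficients are multiplicities in $\Delta(p_k)$. Hence the bound $6$ in
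Corollary \ref{cor:count} is attained.
\end{example}

\subsection{Aspherical parameters}

Let $t=1$, and let $e\in\C W$ be the idempotent of the trivial
representation. The parameter $c$ is \emph{aspherical} if $HeH\neq H$. This
happens if and only if some $L(p)$ has no $W$-invariants
\cite[\S4.1]{B-E}. Theorem \ref{thm:main} therefore determines the
aspherical locus in rank two.

\begin{proposition}
The aspherical locus of $W=G(8,2,2)$ is not a union of hyperplanes.
\end{proposition}

\begin{proof}
The group $W$ consists of the monomial matrices whose nonzero entries are
eighth roots of unity with product a fourth root of unity. We have $N=8$,
and $K$ has type $\widehat D_6$. There are three classes of diagonal
reflections, with parameters $c_\eta$ for $\eta^4=1$, $\eta\neq1$. There are
two classes of antidiagonal reflections, with parameters $c_\pm$. The seven
forms of Lemma \ref{lem:roots}(4) thus span the dual of $K\otimes\C$.

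Let $E_{m,n}$ be the representation of $\tW$ induced from the character
$\diag(u,v)\mapsto u^mv^n$ of its diagonal subgroup. Then
\[
E_{m,n}=E_{n,m}=E_{m+4,n-4},\qquad VE_{m,n}=E_{m+1,n}+E_{m,n+1},\qquad
DE_{m,n}=E_{m+1,n+1}.
\]
If $m\not\equiv n\pmod 4$, then $E_{m,n}$ is irreducible and
\[
a(E_{m,n})=-h(m)-h(n),\qquad\text{where }\ h(m)=m+\sum_\eta c_\eta\eta^m .
\]
All other irreducible representations $p$ have dimension one, and for them
$z_p$ contains a term $\pm4c_+\pm4c_-$.

The class $\tau_m=[E_{m+1,n}]-[E_{m,n}]$ does not depend on $n$, and has period
four in $m$. In the basis $\Pi_1$, the vectors $-\tau_0$ and $-\tau_2$ are the
sums of the three simple roots in the two forks of $\widehat D_6$, and
$\tau_0+\tau_1+\tau_2+\tau_3=-\delta$. So
\[
\tau=\tau_0,\qquad \tau'=\tau_{-1}+\tau_0+\tau_1
\]
are orthogonal roots of rank zero and positive degree. Let $F$ be the affine
space of parameters on which $\lambda_a(\tau)=\lambda_a(\tau')=0$, that is,
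$h(0)=h(1)$ and $h(3)=h(6)$. It has codimension two, and $c_\pm$ are free on
it. Let $c$ be a very general point of $F$.

\smallskip
\noindent{\bf Step I:} \emph{$c$ is aspherical.} For $a=a(E_{0,3})$ we have
$P(a)=\{E_{0,3},E_{1,3},E_{0,6},E_{1,6}\}$. By Theorem \ref{thm:recursion}, the
nonzero components of $L(E_{0,3})$ are $E_{0,3}$, $E_{0,4}$ and $E_{0,5}$. An
invariant vector has degree divisible by $N=8$, so there is none.

\smallskip
\noindent{\bf Step II:} \emph{A hyperplane $X$ of aspherical parameters through
$c$ has equation $\lambda_a(\rho)=0$, with $\rho\in\{\tau,\tau'\}$.} Call a
hyperplane \emph{linking} if it has an equation $a(p)=a(q)$ with $j(p)<j(q)$ and
$([p],[q])\neq0$. Away from the linking hyperplanes, all Verma modules are
simple by (\ref{eq:reflect}), and the parameter is not aspherical. There are
countably many linking hyperplanes, so $X$ is one of them. As $c$ is very
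general, $X\supset F$.

Let $p,q$ be any pair as above which defines $X$. The equation of $X$ does not
involve $c_\pm$. So either $p,q$ both have dimension two, or both have dimension
one and contribute the same term $\pm4c_+\pm4c_-$. Since $[p]$ and $[q]$ lie in a
common finite root system, their product is $\pm1$. If it were $-1$, then
$[p]+[q]$ would be the class of an irreducible representation $r$. Either $r$
would have dimension four, or it would have dimension two with $z_r$ depending on
$c_\pm$. Both are impossible.

Hence $\rho=[q]-[p]$ is a root of rank zero and positive degree, and $X$ is given
by $\lambda_a(\rho)=0$. Since $X\supset F$, the root $\rho$ lies in the span of
$\tau$ and $\tau'$. These are orthogonal, so $\rho$ is one of them.

\smallskip
\noindent{\bf Step III:} \emph{A very general point of such an $X$ is not
aspherical.} At such a point, Step II shows that any two nonorthogonal members
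$p,q$ of a set $P(a)$, with $j(p)<j(q)$, satisfy $[q]=[p]+\rho$. We apply
(\ref{eq:reflect}) to $L=L(p)$. If no reflection moves $[p]$, then $L=\Delta(p)$,
which has invariants.

Otherwise, the first reflection which moves $[p]$ is the one in
$[q]=[p]+\rho$, and it sends $[p]$ to $-\rho$. A later $q'\in P(a)$ with
$([q'],\rho)\neq0$ would be nonorthogonal to $p$ or to $q$. Its class would be
$[q]$ or $[p]+2\rho$, and the latter is not a root. The ranks of $[p]$ and $-\rho$
are nonnegative, so the recursion never stops, and $\kappa_j(L)=-\rho$ for
$j\gg0$. This means that
\[
L_j=E_{0,j}\qquad\text{or}\qquad L_j=E_{-1,j+1}+E_{0,j}+E_{1,j-1}.
\]
In both cases $L_j$ has invariants when $8$ divides $j$.

Thus $c$ is aspherical, and no hyperplane through $c$ consists of aspherical
parameters.
\end{proof}

\end{document}
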